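# The Cardy-Jacobsen mapping is exact in two limits of the site-diluted Potts model in three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the Cardy-Jacobsen mapping rigorously, as a correspondence between bulk configurations in three dimensions. We first consider a site-diluted Potts ferromagnet with $M$ sites per cubic cell and any number $Q\ge3$ of states. As $M\to\infty$ it converges to the ground state of the Gaussian Random Field Ising Model (RFIM), at every disorder strength. This gives the tricritical concentration and the latent heat explicitly in terms of the RFIM. The Potts magnetization, which the conjecture leaves undetermined, is given by the percolation probability of the RFIM up spins. We then consider the nearest-neighbor model at large $Q$. It is exactly a random-field Ising system in any magnetic field above a small explicit threshold, and we bound the error at zero field.

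## I. Introduction

Impurities shift the local transition temperature of a material. Near a first-order transition, the shift decides which of two different phases each region adopts. Liquid crystals in porous media and doped oxides are familiar examples. They raise a question that goes back to Imry and Wortis [1]: *how does the latent heat disappear as the disorder grows?*

In dimension $D=2$ it disappears at once [2], and current work concerns the length scale on which this happens [3].

For $D=3$, Cardy and Jacobsen proposed that it vanishes at a tricritical point with the exponents of the RFIM [4]. Their argument compares interfaces, at large $Q$ and near $D=2$. As they point out, it does not relate bulk configurations. Timonin later argued phenomenologically that large blocks with random transition temperatures behave as RFIM spins at zero temperature [5].

The evidence in $D=3$ is numerical. Mercaldo, Anglès d'Auriac and Iglói studied random bonds at $Q=\infty$ [6]. Fernández *et al.* studied site dilution at $Q=4$ and $8$ [7]. They found $y_p=0.775(46)$, $y_T=1.47(8)$ and a latent-heat dimension $x_e=0.0022(48)$. These values are compatible with later, more accurate RFIM computations [8]. Rigorous work on phase coexistence in $D=3$ addresses weak disorder [9,10]. We know of no proof of the correspondence that reaches the tricritical region. The conjecture also gives no prediction for the Potts magnetization [6].

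Here we prove the correspondence in two limits, with no restriction to weak disorder. Theorem 1 treats a model with many sites per cell, at zero field and for every $Q\ge3$, and includes the magnetization. Theorem 2 treats the nearest-neighbor model of Ref. [7] at large $Q$. For that model at finite $Q$ we do not prove the conjecture. We do show, under a scaling hypothesis, that the measured $x_e$ fixes $y_T$ to within one percent.

Section II defines the models and states the conjecture. Section III develops our tools. The theorems are in Section IV and our conclusions in Section V. The appendix establishes ferromagnetic order at finite $M$.

## II. The Cardy-Jacobsen Conjecture

The site-diluted Potts model has spins $\sigma_i=1,\dots,Q$, whose values we call colors, and Hamiltonian

$$\mathcal H=-\sum_{i<j}J_{ij}\,\epsilon_i\epsilon_j\,\delta_{\sigma_i\sigma_j}.\tag{1}$$

The $\epsilon_i\in\{0,1\}$ are independent with mean $p$, and $N=\sum_i\epsilon_i$. Brackets denote thermal averages and an overline the disorder average. The conjecture says that the latent heat vanishes at a concentration $p_{\rm t}$ as the RFIM order parameter does, and that

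$$y_p=\frac1{\nu^{\rm RFIM}},\qquad y_T=y_H^{\rm RFIM}-\theta,\qquad x_e=\frac{\beta^{\rm RFIM}}{\nu^{\rm RFIM}}.\tag{2}$$

Here $y_p$ and $y_T$ are the dimensions of the dilution and thermal fields, and $\theta$ is the hyperscaling-violation exponent.

**The RFIM.** Take a periodic cubic lattice with $V=L^3$ sites, $L\ge3$. For a set $O$ of sites, let $E(O)$ count the nearest-neighbor pairs inside $O$, and put

$$W_H(O)=E(O)+\tfrac12\sum_{x\in O}(H+h_x-6).\tag{3}$$

With $s_x=1$ on $O$ and $s_x=-1$ elsewhere,

$$4W_H=\sum_{\langle xy\rangle}s_xs_y+\sum_x(H+h_x)s_x+\sum_x(H+h_x-3).$$

So the maximizers of $W_H$ are the RFIM ground states. We use three standard facts.

1. $W_H(A\cup B)+W_H(A\cap B)\ge W_H(A)+W_H(B)$. Hence there is a largest maximizer, and it grows with the total fields $H+h_x$. A spin with $|H+h_x|>6$ follows its field.

2. Let $h_x=\Delta z_x$, with independent standard Gaussians $z_x$. Finite-volume ground states are almost surely unique, and $w(H,\Delta)=\lim_L\overline{\max W_H}/V$ is convex in $H$. The infinite-volume ground states with plus and minus boundary conditions have mean spins $m^\pm=4\partial_H^\pm w-1$ (see Ref. [2]). We call $H$ *regular* if $m^+=m^-\equiv m$, which excludes at most countably many values. At regular $H$ the two states coincide, and the periodic ground state converges locally to them.

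3. The spontaneous magnetization $m_{\rm s}(\Delta)=m^+(0,\Delta)$ is positive for small $\Delta$ [9]. For $\Delta\ge24$ every $H$ is regular, because the sites with $|H+h_x|\le6$ have density below $1/5$ and do not percolate.

Thus $\Delta_{\rm c}=\sup\{\Delta:m_{\rm s}>0\}$ is positive and finite. Let $\mathcal C$ be the connected cluster of up spins containing the origin in the plus state; it is empty if $s_0=-1$. Let $P_\infty(H,\Delta)$ be the probability that $\mathcal C$ is infinite.

**The cell model.** Place $M$ sites in each cell $x$ of the cubic lattice. In Eq. (1) take $J_{ij}=1/M$ within a cell, $J_{ij}=\kappa/M$ between adjacent cells, and zero otherwise, where

$$\kappa=gM^{-a},\qquad g>0,\quad \tfrac12\le a<1.$$

For each $M$ this is a finite-range ferromagnet. All its sites are equivalent and are diluted independently.

Let $\mathbf e_1,\dots,\mathbf e_Q$ be the standard basis of $\mathbb R^Q$, let $\mathbf u=(1,\dots,1)/Q$, and put $S_x=\sum_{i\in x}\epsilon_i(\mathbf e_{\sigma_i}-\mathbf u)$. After dropping a spin-independent constant,

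$$\mathcal H=-\frac1M\Big[\frac12\sum_x|S_x|^2+\kappa\sum_{\langle xy\rangle}S_x\cdot S_y\Big].\tag{4}$$

Write $n=pM$. A magnetic field $b\ge0$ multiplies the Boltzmann weight by $\exp(\frac bn\sum_xS_x^1)$. The energy per spin, the magnetization and the spontaneous magnetization are

$$e=\frac{\overline{\langle\mathcal H\rangle}}{nV},\qquad \mu(b)=\frac Q{Q-1}\frac{\overline{\langle S_0^1\rangle}}{n},\qquad \mu_{\rm s}=\lim_{b\downarrow0}\limsup_{L\to\infty}\mu(b).$$

Note that $\mu_{\rm s}$ is defined at finite $M$.

## III. Methodology

### A. A single cell

Define

$$\beta_Q=\frac{2(Q-1)\ln(Q-1)}{Q-2},\qquad r=\frac{Q-2}{Q-1},\qquad \ell=\frac{(Q-2)^2}{Q(Q-1)}.$$

For a probability vector $\rho=\mathbf u+v$, let

$$I(v)=\sum_\alpha\rho_\alpha\ln(Q\rho_\alpha)-\tfrac12\beta_Q|v|^2 .$$

This is the mean-field Potts free energy at its transition. It is nonnegative, and it vanishes exactly at $v=0$ and at the $Q$ points $v^{(\alpha)}=r(\mathbf e_\alpha-\mathbf u)$ [11]. We call these $Q+1$ points the *wells*. They satisfy $|v^{(\alpha)}|^2=\ell$, and $v^{(\alpha)}\cdot v^{(\alpha')}<0$ for $\alpha\ne\alpha'$.

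At every well the smallest eigenvalue of the Hessian is $Q-\beta_Q$. It is positive because $2\ln y<y-1/y$ for $y=Q-1>1$. By compactness,

$$I(v)\ge c\,\operatorname{dist}(v,\text{wells})^2.\tag{5}$$

### B. Expansion of the Boltzmann weight

We trade $p$ and the inverse temperature $\beta$ for $\Delta>0$ and $H$:

$$p=\frac1{1+\Delta^2\kappa^2M},\qquad \beta p=\beta_Q\,[1+\kappa(H-6)].\tag{6}$$

We also put

$$\lambda=\kappa n,\qquad K=\beta_Q\ell\lambda=\frac{2(Q-2)\ln(Q-1)}{Q}\,\lambda .$$

From now on $M$ is large. The positive constants $c,C$ do not depend on $M$, $L$ or the sample, and they are uniform for bounded $H$ and $b$. We have $n\ge cM$, $\lambda\ge cM^{1-a}$ and $\kappa^2n\le g^2$.

By Eq. (6), the number of spins in cell $x$ is

$$N_x=n(1+\kappa\Delta\xi_x),$$

where the $\xi_x$ are independent standardized binomial variables. The variance of $N_x$ is $\Delta^2\lambda^2$, which diverges. By the central limit theorem we can therefore construct independent pairs $(\xi_x,z_x)$ with $\overline{|\xi_x-z_x|}\to0$.

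Let $v_x=S_x/N_x$, with $v_x=0$ in an empty cell. By Stirling's formula, an attainable value of $v_x$ is realized by

$$Q^{N_x}\exp\big[-N_xI(v_x)-\tfrac12\beta_QN_x|v_x|^2+\mathcal O(\ln M)\big]$$

configurations. Since $\kappa^2n\le g^2$, Eq. (6) gives

$$\beta N_x^2/M-\beta_QN_x=\beta_Q\lambda(H+\Delta\xi_x-6)+\mathcal O(1+\xi_x^2),$$

$$\beta\kappa N_xN_y/M=\beta_Q\lambda+\mathcal O(1+\xi_x^2+\xi_y^2).$$

The field $b$ contributes $\mathcal O(1)$ per cell. So the configurations with given $\{v_x\}$ have total weight

$$Q^N\exp\Big[-\sum_xN_xI(v_x)+\beta_Q\lambda\,G(v)+\mathcal O(\mathcal R)\Big],\tag{7}$$

where

$$G(v)=\tfrac12\sum_x(H+\Delta\xi_x-6)|v_x|^2+\sum_{\langle xy\rangle}v_x\cdot v_y,\qquad \mathcal R=\sum_x(\ln M+\xi_x^2).$$

The expansion holds term by term, so it also applies to part of the system with the rest held fixed.

Let $\hat v_x$ be a well nearest to $v_x$, with $0$ preferred in a tie. In the rare *depleted* cells, those with $N_x<n/2$, we instead choose $\hat v_x\in\{0,v^{(1)}\}$ by a fair coin. A cell is *ordered with color $\alpha$* if $\hat v_x=v^{(\alpha)}$. With $d_x=|v_x-\hat v_x|$, we claim that

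$$\beta_Q\lambda\,|G(v)-G(\hat v)|\le C\lambda\sum_x(1+|\xi_x|)d_x\le\tfrac12\sum_xN_xI(v_x)+C\mathcal R.\tag{8}$$

The first inequality holds because the $v_x$ are bounded. We check the second cell by cell. If $N_x\ge n/2$, use Eq. (5), complete the square, and recall that $\lambda^2/n\le g^2$. In a depleted cell $\kappa\Delta|\xi_x|>1/2$, so $\lambda\le g^2/\kappa\le C|\xi_x|$.

Finally, let $O$ be the set of ordered cells. Let $\Gamma$ count the adjacent pairs of ordered cells with different colors. With $h_x=\Delta\xi_x$ in Eq. (3),

$$\beta_Q\lambda\,G(\hat v)\le K\,[W_H(O)-\Gamma],\tag{9}$$

with equality when $\Gamma=0$.

### C. Comparison with ground states

Let $O^\pm$ maximize $W_{H\pm\delta}$, where $\delta>0$. For any set $O$, fact 1 gives $W_{H+\delta}(O\cap O^+)\ge W_{H+\delta}(O)$ and $W_{H-\delta}(O\cup O^-)\ge W_{H-\delta}(O)$. Since $W_{H\pm\delta}(O)=W_H(O)\pm\delta|O|/2$, it follows that

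$$\max\big(|O\setminus O^+|,\,|O^-\setminus O|\big)\le\frac2\delta\,[\max W_H-W_H(O)].\tag{10}$$

### D. Embedded Ising spins

We apply Wolff's embedding [12] to whole cells. Fix a color $\alpha\neq1$. Condition on the configuration up to the exchange $1\leftrightarrow\alpha$, performed separately in each cell. The remaining variables are the signs of $Y_x=S_x^1-S_x^\alpha$. By Eq. (4) they form an Ising model with

$$\text{couplings }\ \frac{\beta\kappa}{2M}|Y_xY_y|\ge0,\qquad\text{fields }\ \frac b{2n}|Y_x|\ge0.\tag{11}$$

Griffiths' inequalities apply to this model.

## IV. Results

### A. The cell model

Let $Z(O)$ be the part of the partition function in which $O$ is the set of ordered cells. Define $F(y)=(e^y-1)/(e^y+Q-1)$, with $F(\infty)=1$.

**Theorem 1.** *Fix $Q\ge3$, $\Delta>0$ and $H$, and let $p$ and $\beta$ be given by Eq. (6).*

*(a) For every sample, every $L$ and every $O$, with $h_x=\Delta\xi_x$,*

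$$\big|\ln Z(O)-N\ln Q-KW_H(O)\big|\le C\mathcal R.\tag{12}$$

*(b) Let $b=0$ and let $H$ be regular. As $L,M\to\infty$ in any manner,*

$$e/p\ \to\ -\tfrac14\ell\,[1+m(H,\Delta)].\tag{13}$$

*If $L$ stays fixed, the law of $O$ tends to that of the periodic Gaussian ground state. In that case Eq. (13) holds for every $H$, with the finite-size $m$.*

*(c) Let $a>1/2$, $b>0$ and $H$ regular. As $L,M\to\infty$ in any manner,*

$$\mu(b)\ \to\ r\,\overline{F(br|\mathcal C|)}.\tag{14}$$

*(d) Let $a>1/2$. For all $H$ outside a countable set,*

$$\lim_{M\to\infty}\mu_{\rm s}=r\,P_\infty(H,\Delta).\tag{15}$$

*Proof of (a).* Insert Eqs. (8) and (9) into Eq. (7), and sum over the at most $(M+1)^{QV}$ values of $\{v_x\}$. This gives the upper bound.

For the lower bound, take the attainable $v_x$ nearest to $v^{(1)}$ for $x\in O$, and nearest to $0$ otherwise. In a nonempty cell it lies within $C/N_x$ of the well, so $N_xI(v_x)\le C$. Moreover $\Gamma=0$. Equations (7)–(9) now give the bound, since the coins cost at most a factor $2^{-V}$.

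*Proof of (b).* Let $f=\overline{\ln(Z/Q^N)}/V$. We have $\overline{\mathcal R}\le CV\ln M$ and $\ln M/K\to0$. Replacing $\xi_x$ by $z_x$ changes every $W_H(O)$ by at most $\frac\Delta2\sum_x|\xi_x-z_x|$. Hence (a) gives

$$f/K-\overline{\max W_H}/V\to0$$

for Gaussian fields, uniformly in $L$.

The function $f$ is convex in $H$, because $\beta$ is affine in $H$. Its derivative satisfies $\partial_Hf/K=-e/(\ell p)$. Derivatives of convergent convex functions converge wherever the limit is differentiable. This proves Eq. (13), both for $L\to\infty$ and at fixed $L$.

To control $O$, define, with $h_x=\Delta\xi_x$,

$$\Psi=K\,[\max W_H-W_H(O)+\Gamma]+\tfrac12\sum_xN_xI(v_x).$$

The proof of (a) shows that each value of $\{v_x,\hat v_x\}$ has probability at most $e^{-\Psi+C\mathcal R}$. Summing over these values gives $\ln\langle e^\Psi\rangle\le C\mathcal R$. By Jensen's inequality, $\overline{\langle\Psi\rangle}\le CV\ln M$. A cell is depleted with probability at most $e^{-n/8}$. Using Eq. (5) and passing to Gaussian fields, we obtain

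$$\overline{\langle\max W_H-W_H(O)\rangle}=o(V),\qquad \overline{\langle\Gamma\rangle}=o(V),\qquad\overline{\langle d_x^2\rangle}\le\frac{C\ln M}M,\tag{16}$$

as $M\to\infty$, uniformly in $L$. At fixed $L$, the first estimate and the uniqueness of the maximizer give the convergence of $O$.

*Proof of (c).* By Eqs. (10) and (16), $O^-\subset O\subset O^+$ up to a vanishing fraction of cells. The ground state at $H$ also lies between $O^-$ and $O^+$. Since $H$ is regular, the limiting density of $O^+\setminus O^-$ vanishes as $\delta\to0$.

By translation invariance, the following hold in any fixed box with probability tending to one:

- $O$ agrees with the ground state.
- Adjacent ordered cells have the same color.
- $N_x/n=1+o(1)$ and $\lambda d_x=o(1)$. Here we use Eq. (16) and $a>1/2$, which gives $\lambda^2\ln M/M\to0$.

Now use the embedding (11) for a color $\alpha$. An ordered cell of color $1$ or $\alpha$ has $|Y_x|=n[r+o(1)]$, so its field tends to $br/2$. The coupling between two such cells diverges. Any other cell $y$ has $|Y_y|\le Cnd_y$, so its couplings are $\mathcal O(\lambda d_y)=o(1)$.

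Suppose the origin lies in a cluster of exactly $k$ ordered cells, of color $1$ or $\alpha$. This cluster then behaves as one isolated Ising spin, and the odds of color $1$ against color $\alpha$ tend to $e^{brk}$. If the cluster has more than $k$ cells, keep a connected set of $k$ of them containing the origin and delete all other couplings. By Griffiths' inequality the odds are at least $e^{brk}-o(1)$.

The $Q-1$ colors $\alpha\ne1$ are equivalent, so

$$\mu(b)=r\,[\Pr(\text{origin has color }1)-\Pr(\text{origin has color }\alpha)]+o(1).$$

Clusters of size $k$ therefore contribute $rF(brk)\Pr(|\mathcal C|=k)$. Larger clusters contribute between $F(brk)$ and $1$ times $r\Pr(|\mathcal C|>k)$. Letting $k\to\infty$ gives Eq. (14).

*Proof of (d).* The magnetization $\mu(b)$ increases with $b$. Letting $b\downarrow0$ in Eq. (14) thus gives $\limsup_M\mu_{\rm s}\le rP_\infty(H,\Delta)$ at regular $H$. The appendix proves that $\liminf_M\mu_{\rm s}\ge rP_\infty(H',\Delta)$ for every regular $H'<H$. The function $P_\infty$ is monotone in $H$, so it has at most countably many jumps. ∎

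### B. The tricritical exponents

By Eq. (13), the limiting energy has a jump at $H=0$ of size

$$\frac{\Delta e}{p}=\frac{(Q-2)^2}{2Q(Q-1)}\;m_{\rm s}(\Delta),\qquad \Delta^2=\frac{1-p}{p\,\kappa^2M}.\tag{17}$$

This latent heat is positive at weak dilution. The line on which it is positive ends at

$$p_{\rm t}=\frac1{1+\Delta_{\rm c}^2\,\kappa^2M}.\tag{18}$$

For $a=1/2$ this is $1/(1+g^2\Delta_{\rm c}^2)$, which lies strictly between $0$ and $1$ and does not depend on $Q$. For $\Delta\ge24$ the limiting energy is continuous at every $H$.

The change of variables (6) is smooth and invertible, and Eq. (13) holds at each $L$. Any scaling law obeyed by $m$ is therefore obeyed by the limiting Potts energy, with the same scaling function. In particular, **the three relations (2) hold exactly in the limit $M\to\infty$, for every $Q\ge3$, whenever the RFIM exponents exist.** By Eq. (12), the free-energy barriers at fixed $|O|$, which define a finite-size surface tension, are also those of the RFIM.

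We may thus import RFIM data. Reference [8] gives $\Delta_{\rm c}=2.27205(18)$, $\nu=1.38(10)$, $\eta=0.5153(9)$ and $2\eta-\bar\eta=0.0026(9)$. The usual scaling relations then give

$$y_p\approx0.72,\qquad y_T=\frac{3-2\eta+\bar\eta}2\approx1.499,\qquad x_e=\frac{\bar\eta-1}2\approx0.014.$$

Equations (14) and (15) go beyond the conjecture. They say that the magnetic exponents are those of the geometric clusters of the RFIM ground state. An analogy between such clusters and large-$Q$ Potts clusters was noted in $D=2$ in Ref. [13].

This identification yields a bound. At $H=0$, a finite up cluster of the plus state is surrounded by down spins in both extremal states. By uniqueness, the two states agree on it. They disagree at the origin with probability $m_{\rm s}$, so

$$P_\infty(0,\Delta)\ge m_{\rm s}(\Delta).$$

Suppose the limiting magnetization at $H\downarrow0$ vanishes as $(\Delta_{\rm c}-\Delta)^{x_m/y_p}$. Then $x_m\le x_e\approx0.014$. The estimate in Ref. [6] is $x_m=0.10(2)$. If this exponent is universal, that estimate cannot be asymptotic.

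### C. The nearest-neighbor model at large Q

We now take the model of Ref. [7], with $J_{ij}=1$ for nearest neighbors, in a cube of $V$ sites with free boundaries. We add a field term $-B\sum_i\epsilon_i\delta_{\sigma_i1}$ and set

$$\beta=j\ln Q,\qquad\beta B=\zeta\ln Q,\qquad 0<j<1,\quad0\le\zeta<1.$$

For a set $O$ of occupied sites, let $U_t(O)=E(O)-t|O|$. In Ising variables,

$$4U_t=\sum_{\langle ik\rangle}\epsilon_i\epsilon_ks_is_k+\sum_i\epsilon_i\Big(\sum_{k\sim i}\epsilon_k-2t\Big)s_i+\text{const}.\tag{19}$$

This is a diluted Ising ferromagnet in a random field created by the vacancies. It is also known as a model for fluids in random matrices [14].

Define $\zeta_0$ by $1+\zeta_0^{1/3}+\zeta_0^{2/3}=3j$, with $\zeta_0=0$ for $j\le1/3$.

**Theorem 2.** *Put $t=(1-\zeta)/j$ and $t'=(1-\max\{\zeta,\zeta_0\})/j$. For every sample and every $Q\ge3$,*

$$j\max U_t-\frac{V\ln2}{\ln Q}\ \le\ \frac{\ln(Z/Q^N)}{\ln Q}\ \le\ j\max U_{t'}+\frac{V\ln16}{\ln Q}.\tag{20}$$

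*If $\zeta>\zeta_0$, then $t'=t$. In that case, as $Q\to\infty$, the set of spins of color $1$ becomes uniformly distributed over the maximizers of $U_t$.*

*Proof.* We look for the dominant terms of $Z$, as in Ref. [15]. Given a set $O$ and a partition $A_1,\dots,A_k$ of the remaining spins, define

$$\Phi=jU_t(O)+\sum_{l=1}^k\phi(A_l),\qquad\phi(A)=jE(A)-|A|+1.$$

Singletons have $\phi=0$, so $\max\Phi\ge j\max U_t$.

Give $O$ the color $1$, and give each $A_l$ any of the other $Q-1\ge Q/2$ colors. This shows that $Z\ge2^{-V}Q^{N+\max\Phi}$. Conversely, classify configurations by their set $O$ of color $1$ and their satisfied bonds. There are at most $16^V$ classes. Each has weight at most $Q^{N+\Phi}$, where the $A_l$ are the monochromatic components outside $O$. So $Z\le16^VQ^{N+\max\Phi}$.

Suppose that $\zeta>\zeta_0$ and that a maximizer of $\Phi$ has a part $A$ with $|A|\ge2$. Then $\phi(A)\ge0$, or else splitting $A$ into singletons would increase $\Phi$.

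Put $y=|A|^{-1/3}$. On each lattice line that meets $A$, the set $A$ has fewer bonds than sites. By the Loomis-Whitney inequality [16], there are at least $3|A|^{2/3}$ such lines. Hence $E(A)\le3|A|(1-y)$.

The condition $\phi(A)\ge0$ now gives $3j(1-y)\ge1-y^3$, that is, $1+y+y^2\le3j$. (For cubes this threshold appears in Ref. [6].) Therefore $1/|A|\le\zeta_0<\zeta$. But merging $A$ with $O$ increases $\Phi$ by at least $\zeta|A|-1>0$, a contradiction.

So for $\zeta>\zeta_0$ all parts of a maximizer are singletons, and $\max\Phi=j\max U_t$. Since $\max\Phi$ is continuous and nondecreasing in $\zeta$, Eq. (20) follows for every $\zeta$.

Finally, the configurations whose color classes are exactly $O,A_1,\dots,A_k$ have total weight $Q^{N+\Phi}[1+o(1)]$ at fixed $V$. This proves the last statement. ∎

For $t<3$, the condition $\zeta>\zeta_0$ is equivalent to

$$\zeta>(1-t/3)^3.\tag{21}$$

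The mean random field in Eq. (19) vanishes at $t=3p$. There the threshold is $(1-p)^3$, which is $10^{-3}$ at $p=0.9$.

Throughout the region (21), the limiting law of $O$ depends on temperature and field only through $t$. Its critical concentration and exponents are therefore exactly independent of the field. At zero field, Eq. (20) places the large-$Q$ free energy between two ground-state energies of the model (19), whose values of $t$ differ by the fraction $\zeta_0$.

### D. The nearest-neighbor model at finite Q

Our last result is conditional. Let $e_L(\beta,p)$ be the thermal mean energy per site of a sample at zero field. Let $(\beta_{\rm t},p_{\rm t})$ be the tricritical point, with $0<p_{\rm t}<1$.

We *assume* finite-size scaling in distribution. That is, there are constants $e_{\rm t}$ and $c_0\neq0$ and a random function $X$ such that, for each $u'$, the function

$$u\mapsto L^{x_e}\big[e_L(\beta_{\rm t}+uL^{-y_T},\,p_{\rm t}+u'L^{-y_T})-e_{\rm t}\big]\tag{22}$$

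converges in law, in $L^1_{\rm loc}$, to $X(u+c_0u')$. Here $y_T>0$. We also assume that $X$ is not deterministic and that its law is not invariant under all shifts of $u$.

**Proposition 3.** *Under this hypothesis, $\tfrac32-x_e\le y_T\le\tfrac32$.*

*Proof.* The upper bound is the argument of Ref. [17]. The disorder distributions at $p_{\rm t}$ and $p_{\rm t}+u'L^{-y_T}$ differ by $\mathcal O(L^{3/2-y_T})$ in total variation. If $y_T>3/2$, the law of $X$ would be shift invariant.

The lower bound adapts the fluctuation argument behind $\theta\le D/2$ in the RFIM [18]. Changing one $\epsilon_i$ changes $\ln(Z/Q^N)$ by at most $6\beta$. By the Efron-Stein inequality, its variance is at most $CL^3$.

Take $u'=0$. Up to a constant, the integral of (22) over an interval is $L^{x_e+y_T-3}$ times a difference of two values of $\ln(Z/Q^N)$. Its variance is thus $\mathcal O(L^{2(x_e+y_T)-3})$. If $x_e+y_T<3/2$, all such integrals of $X$ would be deterministic, and so would $X$. ∎

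The value $x_e=0.0022(48)$ measured for $Q=4$ and $8$ [7] then gives $1.488\le y_T\le1.5$, at two standard deviations. This is about ten times sharper than $1.47(8)$, and it contains the RFIM value.

## V. Conclusions

We have turned the Cardy-Jacobsen mapping into a theorem about bulk configurations in three dimensions, in two limits. For large cells it holds at every $Q\ge3$ and leads to the Gaussian RFIM. It then determines the tricritical concentration, the latent heat and the magnetic equation of state. For nearest neighbors it holds at large $Q$, exactly above a small field and with a controlled error below it.

Two questions remain open. First, we have not proved that the exponents at finite $M$, or those of the nearest-neighbor model at zero field, equal the limiting ones. That would require showing that the remainder in Eq. (12), or the terms $\phi(A)$, are irrelevant at the RFIM fixed point. Second, we have not proved that the boundary of the ferromagnetic phase passes through the point where the latent heat ends. For the cell model, Eq. (15) reduces this to a question about the RFIM alone: whether its percolation line meets its critical point. That question has been studied numerically [19].

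## Appendix: Ferromagnetic order at finite M

Fix $\delta>0$ such that $H-2\delta$ is regular. We prove that

$$\liminf_{M\to\infty}\mu_{\rm s}\ge rP_\infty(H-2\delta,\Delta).$$

The argument also covers $a=1/2$. We choose $R$ large, then $\gamma$ small, then $M$ large. Constants may depend on $R$ and $\delta$. All estimates are uniform in $L$ and in $0<b\le1$.

Delete the cells with $|\xi_x|>R$. By the monotonicity of the random-cluster model [20], this can only lower $\mu(b)$. Put $h_x=-\infty$ on deleted cells and $h_x=\Delta\xi_x$ on the others. Let $O^-$ be the largest maximizer of $W_{H-\delta}$. A remaining cell is a *defect* if $d_x>\gamma$, or if it lies in $O^-$ and is not ordered.

**Step 1: defects are costly.** Fix a sample and a connected set $A$ of remaining cells. Condition on the defect status of any collection of cells outside $A$. We claim that $A$ is a component of the defect set with probability at most $\chi^{|A|}$, where $\chi=e^{-c\lambda}$.

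We may add to the conditioning that no neighbor of $A$ is a defect. Fix the spins outside $A$ and apply Eq. (7) to the terms that involve $A$. We omit the common factor $\prod_{x\in A}Q^{N_x}$.

A defect with $d_x>\gamma$ costs at least $c\gamma^2n\gg\lambda$, by Eq. (5). Any other defect lies in $O^-$ and has $|v_x|\le\gamma$. So the configurations in which all of $A$ is defective have weight at most

$$\exp\big[C\gamma\lambda|A|-\delta K|A\setminus O^-|\big].\tag{A1}$$

Now suppose that all ordered neighbors of $A$ have color $1$. Put the cells of $A\cap O^-$ next to the well $v^{(1)}$, and the rest of $A$ next to $0$. Every neighbor of $A$ that lies in $O^-$ is ordered. This choice therefore has weight at least

$$\exp\big\{K[W_H(O^-)-W_H(O^-\setminus A)]-C\gamma\lambda|A|\big\}\ \ge\ \exp\big[\tfrac12\delta K|A\cap O^-|-C\gamma\lambda|A|\big].\tag{A2}$$

The last inequality holds because $O^-$ maximizes $W_{H-\delta}$.

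It remains to bound the probability of that color condition, in the conditioned Gibbs measure with $A$ removed. Let $\mathcal E_\alpha$ be the event that all ordered neighbors of $A$ have colors at most $\alpha$. Both $\mathcal E_\alpha$ and the conditioning are invariant under cellwise exchanges $1\leftrightarrow\alpha$.

In the model (11), any $k$ signs are all positive with probability at least $2^{-k}$, by Griffiths' first inequality. Thus $\Pr(\mathcal E_{\alpha-1}\mid\mathcal E_\alpha)\ge2^{-6|A|}$, and so $\Pr(\mathcal E_1)\ge2^{-6Q|A|}$. Dividing (A1) by (A2) and by $\Pr(\mathcal E_1)$ proves the claim for small $\gamma$.

**Step 2: defects are dominated by independent noise.** Order the cells, and repeatedly reveal the defect component of the first cell whose status is unknown. Compare this with a Poisson process of connected sets $A$, with intensities $2\chi^{|A|}$.

At most $(6e)^k$ connected sets of size $k$ contain a given cell $x$. So, for small $\chi$, a given $A$ with first cell $x$ is the only such set in the Poisson process with probability at least $\chi^{|A|}$. By Step 1, we can couple the defects to lie inside the union of the Poisson sets.

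We now use an interpolation of the kind in Ref. [21]. Put $q=\chi^{1/3}$. For $0\le\tau\le1$, let $\mathcal X$ be the union of Poisson sets with intensities $2\tau\chi^{|A|}$ and an independent Bernoulli set of density $(2-\tau)q$. For an increasing event $\mathcal U$, put

$$\pi_x=\Pr(\mathcal X\notin\mathcal U,\ \mathcal X\cup\{x\}\in\mathcal U).$$

Add the cells of a set $A$ one at a time. Each belongs to the Bernoulli set with probability at least $q$, so

$$\Pr(\mathcal X\notin\mathcal U,\ \mathcal X\cup A\in\mathcal U)\le q^{-|A|}\sum_{x\in A}\pi_x.$$

Russo's formula then gives, for small $\chi$,

$$\frac{d}{d\tau}\Pr(\mathcal X\in\mathcal U)\le\sum_x\pi_x\Big[2\sum_{A\ni x}(\chi/q)^{|A|}-q\Big]\le0.$$

Hence, in every sample, the defects are stochastically dominated by a Bernoulli set of density $2q=o(1)$.

**Step 3: Fortuin-Kasteleyn clusters.** Open each bond between equal spins with probability $1-e^{-\beta J_{ij}}$ [20]. In an ordered cell with $d_x\le\gamma$, the majority color forms an Erdős-Rényi graph. It has at least $(1-1/Q-\gamma)N_x$ vertices and edge probability $[\beta_Q+o(1)]/n$.

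The number $r$ is the positive solution of $y=(1-1/Q)(1-e^{-\beta_Qy})$. By the giant-component theorem [22], the cell contains a cluster of at least $r'n$ spins with probability $1-o(1)$. Here $r'<r$, and $r'\to r$ as $\gamma\to0$. Given the spins, these events are independent in different cells.

Now forget the spins and condition on the bonds inside cells. Whatever the state of the other bonds, a bond between adjacent cells is open with probability at least $(1-e^{-\beta\kappa/M})/Q$. These bonds therefore dominate independent ones. The independent bonds join the largest clusters of two adjacent such cells except with probability $e^{-c\lambda}$. We charge a failure between $x$ and its neighbor in a positive lattice direction to the cell $x$.

Combining this with Step 2, we obtain a Bernoulli set $\mathcal B$ of density $o(1)$, independent of the sample, with the following property. In the sense of stochastic domination, each component of $O^-\setminus\mathcal B$ carries a single cluster with at least $r'n$ spins in each of its cells.

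**Step 4: absorbing the noise in the random field.** Let $h'_x=-\infty$ on $\mathcal B$ and $h'_x=h_x$ elsewhere. By fact 1, $O^-\setminus\mathcal B$ contains the largest ground state with total fields $H-\delta+h'_x$. These fields are independent.

By the central limit theorem and Chebyshev's inequality, uniformly for $|y|\le7$,

$$\Pr(H-\delta+h_x'\ge y)\ \ge\ \Pr(H-\delta+\Delta z_x\ge y)-R^{-2}-o(1)\ \ge\ \Pr(H-2\delta+\Delta z_x\ge y).$$

The second inequality holds for large $R$ and $M$, because the Gaussian density is bounded below on bounded intervals. Truncating the total fields to $[-7,7]$ does not change ground states. Hence $O^-\setminus\mathcal B$ stochastically dominates the Gaussian ground state at $H-2\delta$.

A spin in a cluster of $k'$ spins has conditional magnetization $F(bk'/n)\ge0$. For every $k$ we therefore have

$$\liminf_{L\to\infty}\mu(b)\ge r'F(br'k)\,\Pr{}_{H-2\delta}(|\mathcal C|\ge k).$$

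Let $k\to\infty$ and then $b\downarrow0$. This gives $\mu_{\rm s}\ge r'P_\infty(H-2\delta,\Delta)$ for all large $M$. Letting $\gamma\to0$ completes the proof. ∎
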